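\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp stability rates for Rossby-Haurwitz waves of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossby-Haurwitz waves of degree 2 are orbitally stable solutions of Euler's equation on a rotating sphere. We study how large a perturbation can become if its vorticity has initial size $\eps$ in $L^2$. The answer is $\eps^{4/5}$ for zonal waves with non-monotone absolute vorticity. For non-zonal waves we find the rates $\eps$, $\eps^{2/3}|\log\eps|^{1/3}$ and $\eps^{1/2}$, depending on the reflection symmetries and the critical points of the wave. Each rate is attained by smooth solutions. The classification is complete for fast rotation, while for some waves at slower rotation we only obtain upper bounds. We also find the sharp rates for the shear and cellular energy maximizers on the square torus, which answers a question of Elgindi.
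\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rossby-Haurwitz waves on a rotating sphere}

Write $x=(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta)$ for the points of $\mathbb S^2$. If the sphere rotates at speed $\omega$, the stream function $\psi$ and the absolute vorticity $\zeta$ of an ideal fluid obey
\begin{equation}\label{euler}
\partial_t\zeta=\{\zeta,\psi\},\qquad \zeta=\Delta\psi+2\omega x_3, \tag{$\mathcal E_\omega$}
\end{equation}
where $\{g,k\}=x\cdot(\nabla g\times\nabla k)$. In the coordinates $(\varphi,x_3)$ this bracket is $\partial_\varphi g\,\partial_{x_3}k-\partial_{x_3}g\,\partial_\varphi k$. Smooth data have unique global smooth solutions \cite{Taylor}.

Let $\E_j$ be the eigenspace of $-\Delta$ for the eigenvalue $j(j+1)$. A Rossby-Haurwitz wave of degree 2 is a solution which rotates rigidly about the polar axis, with profile
$$f=\alpha x_3+Y,\qquad \alpha\in\R,\quad Y\in\E_2\setminus\{0\}.$$
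Its stream function is $(\omega-\frac\alpha2)\sin\theta-\frac16Y$. The orbit $\OO$ of $f$ consists of its rotations about the polar axis if $\alpha\ne0$, and of all its rotations if $\alpha=0$. Our subject is the \emph{modulus of stability}
$$M(\eps)=\sup\big\{\dist(\zeta(t),\OO):\ t\ge0,\ \zeta\text{ a smooth solution with }\dist(\zeta(0),\OO)\le\eps\big\}.$$
Distances are taken in $L^2$, which corresponds to $H^2$ for $\psi$. Clearly $M(\eps)\ge\eps$. The following is known.
\begin{itemize}
\item Constantin and Germain \cite[Theorems 3 and 7]{CG} obtained the stability of $\E_1+\E_2$, and that of the zonal waves (with $\alpha\neq0$) under perturbations of bounded vorticity. They conjectured orbital stability for all waves of degree 2.
\item Cao, Wang and Zuo \cite{CWZ} proved this conjecture, so that $M(\eps)\to0$. They also showed that the full rotation group is needed when $\alpha=0$. Their approach, based on Burton's theory of rearrangements \cite{Burton}, gives no rate; see also \cite{CW}.
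\item Delgadino and Melzi \cite{DM} obtained $M(\eps)\lesssim\eps^{1/2}$, and state Lipschitz bounds in certain cases, to which we return below. They rely on higher-order Casimirs, as did Wirosoetisno and Shepherd \cite{WS} and Elgindi \cite{Elgindi} on the torus.
\end{itemize}
These works leave open whether the loss in the exponent is a feature of the dynamics or of the method. The question was raised for the torus in \cite{Elgindi}, and is listed as open, with reference to the sphere as well, by Wang, Wang and Zhu \cite{WWZ}.

\subsection{Main results and organization of the article}

All estimates hold for small $\eps$, with constants depending on $f$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsubsection{Zonal waves}
In Section \ref{seczonal} we prove the following sharp form of \cite[Theorem 7(i)]{CG}.

\begin{theorem}\label{thmzonal}
Let $f=\alpha x_3+\beta(x_3^2-\frac13)$ with $\beta\ne0$.
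\begin{itemize}
\item[(i)] If $|\alpha|<2|\beta|$, then $M(\eps)\asymp\eps^{4/5}$.
\item[(ii)] If $|\alpha|=2|\beta|$, then $M(\eps)\lesssim\eps^{4/5}$. If $|\alpha|>2|\beta|$, then $M(\eps)\asymp\eps$.
\end{itemize}
\end{theorem}

The last assertion concerns monotone vorticity. It is essentially known (see \cite{CM,Taylor} and \cite[Theorem 6]{CG}) and is included for completeness.

\subsubsection{Non-zonal waves}
Let $\alpha\neq0$ and let $f$ be non-zonal. A \emph{mirror} is a plane through the polar axis about which $f$ is even; there are at most two. If $\{x_2=0\}$ is a mirror, eliminating $x_2^2$ gives $f=q(x_1,x_3)$ for a quadratic polynomial $q$. Any critical point of $q$ is nondegenerate, hence unique. Indeed, $q$ would otherwise depend on a single linear form, necessarily $x_3$ since $\nabla q(0)=(0,\alpha)$. We call the mirror
\begin{itemize}
\item \emph{regular} if $q$ has no critical point in the closed unit disc;
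\item \emph{hyperbolic} (resp.\ \emph{elliptic}) if $q$ has a saddle (resp.\ an extremum) in the open disc, in which case the reflection exchanges two saddles (resp.\ two extrema) of $f$;
\item \emph{borderline} if $q$ has a critical point on the unit circle.
\end{itemize}

\begin{theorem}\label{thmnonzonal}
Assume that $\OO$ contains no zonal function. Then $M(\eps)\lesssim\eps^{1/2}$, and:
\begin{itemize}
\item[(i)] If $\alpha=0$, or if $f$ has no mirror, then $M(\eps)\asymp\eps$.
\end{itemize}
Assume next that $\alpha\ne0$, and that $f$ has at least one mirror and no borderline mirror.
\begin{itemize}
\item[(ii)] If some mirror is regular, then $M(\eps)\asymp\eps^{1/2}$.
\item[(iii)] If some mirror is hyperbolic, then $M(\eps)\asymp\eps^{2/3}|\log\eps|^{1/3}$.
\item[(iv)] If all mirrors are elliptic, then $M(\eps)\lesssim\eps^{2/3}$.
\end{itemize}
\end{theorem}

This is proved in Section \ref{secnonzonal}. As an example, the 5-day wave $f=\alpha x_3+\beta x_1x_3$ discussed in \cite{CG} falls under (ii) if $|\alpha|>|\beta|$, and under (iii) if $0<|\alpha|<|\beta|$. For a given stream function and large $|\omega|$, the coefficient $|\alpha|$ is large and every mirror is regular, so the two theorems then determine the order of $M$ for every wave. We do not know the exact order in case (iv), for borderline mirrors, or for zonal waves with $|\alpha|=2|\beta|$.

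The general bound $\eps^{1/2}$ and assertion (i) are contained in the statements of \cite{DM}, and we reprove them along the way. However, Theorems 1.2 and 1.3 of that preprint assert $M(\eps)\lesssim\eps$ for \emph{all} waves with $\alpha=0$, and for \emph{all} waves having a component of zonal number $\pm1$. Our lower bounds show that these assertions fail for $f=x_3^2-\frac13$ and for the 5-day waves above. At such waves the differentials of all smooth Casimirs vanish in a common direction of $\E_2$ transverse to $\OO$. No result of \cite{DM} is used here.

\subsubsection{Methods}
For the upper bounds we follow the reduction to a finite-dimensional problem of \cite{WS,CG,Elgindi,DM}, recalled in Section \ref{secstructure}. The gain over $\eps^{1/2}$ comes from Casimirs which are singular, or concentrated, at a critical value of $f$. For the lower bounds we use that the modes of degree at least 3 stay of size $\eps$ forever. Testing the equation against approximate solutions of the adjoint linearized problem then controls the nonlinear flow over long times. The zonal example has the scaling of a nonlinear critical layer \cite{BB}, and the logarithm in (iii) is reached with a corrector of the type used in averaging theory.

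\subsection{Comparison with the torus}

On $\mathbb T^2=(\R/2\pi\mathbb Z)^2$, define $M$ in the same way, $\OO$ being the set of translates of $f=A\cos x+B\cos y$. Elgindi \cite{Elgindi} proved that $M(\eps)\lesssim\eps$ unless $AB=0$ or $|A|=|B|$. In these cases he obtained $M(\eps)\lesssim\eps^{1/2}$ and asked whether this is sharp. It is not, but neither does a Lipschitz bound hold (Section \ref{sectorus}).

\begin{theorem}\label{thmtorus}
On $\mathbb T^2$, we have $M(\eps)\asymp\eps^{4/5}$ for $f=\cos y$, and $M(\eps)\asymp\eps^{2/3}|\log\eps|^{1/3}$ for $f=\cos x+\cos y$.
\end{theorem}

\section{The vorticity equation near a Rossby-Haurwitz wave}\label{secstructure}

We write $\|\cdot\|$ for the $L^2$ norm and $\langle g,k\rangle=\int gk$, without conjugation. The form $\langle\{g_1,g_2\},g_3\rangle$ is totally antisymmetric. Let $\PP_j$ and $\PP_\HH$ be the orthogonal projectors onto $\E_j$ and $\HH=\bigoplus_{j\ge3}\E_j$, and let $\TT\subset\E_2$ be the tangent space to the compact manifold $\OO$ at $f$.

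\subsection{Symmetries and conservation laws}

We use the symmetries and invariants described in \cite[Section 2]{CG}. Changing $\omega$ only rotates $\zeta(t)$ about the polar axis, so we may take $\omega=0$. The equation is then invariant under rotations, under $\zeta\mapsto\lambda\zeta(x,\lambda t)$ for $\lambda>0$, and under $\zeta\mapsto-\zeta(-\varphi,\theta,t)$. It conserves the energy, the distribution function of $\zeta$, and $\PP_1\zeta$.

Set $r=\PP_\HH\zeta$ and $K=1+6\Delta^{-1}$, so that $\frac12\le K\le1$ on $\HH$. Since $\langle Kr,r\rangle=\|\zeta\|^2+6\langle\zeta,\Delta^{-1}\zeta\rangle+2\|\PP_1\zeta\|^2$, we have
\begin{equation}\label{high}
\langle Kr(t),r(t)\rangle=\langle Kr(0),r(0)\rangle,\qquad \|r(t)\|\le\sqrt2\,\|r(0)\|.
\end{equation}
Expanding $\langle K(r(t)-r(0)),r(t)-r(0)\rangle$, we deduce
\begin{equation}\label{strong}
\|r(t)-r(0)\|^2\le4\,\langle Kr(0),r(0)-r(t)\rangle .
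\end{equation}

Let $g^*$ be the decreasing rearrangement of $g$ on $(0,4\pi)$, and put $W(g,k)=\|g^*-k^*\|_{L^2}$. This is a pseudo-distance, and $W(g,k)\le\|g-k\|$ by the Hardy-Littlewood inequality.

\begin{lemma}\label{reduction}
If $\dist(\zeta(0),\OO)\le\eps$, then $g(t)=\alpha x_3+\PP_2\zeta(t)$ satisfies $\|\zeta(t)-g(t)\|\le2\eps$ and $W(g(t),f)\le3\eps$.

Suppose that $\dist(g,\OO)\le\Theta(W(g,f))$ for all $g\in\alpha x_3+\E_2$ near $\OO$, where $\Theta$ is increasing and $\Theta(0+)=0$. Then $M(\eps)\le\Theta(3\eps)+2\eps$ for small $\eps$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{high} and the conservation of $\PP_1\zeta$. The second follows from the first and from $W(\zeta(t),f)=W(\zeta(0),f)\le\eps$. For small $\eps$, continuity in time then keeps $g(t)$ in the neighborhood of $\OO$ where the hypothesis applies.
\end{proof}

\subsection{The equation for the perturbation}

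For the lower bounds we only use solutions with $\PP_1\zeta=\alpha x_3$. For these, $\psi=\frac16(Kr-\zeta)-\frac\alpha3x_3$. Passing to a uniformly rotating frame and rescaling time does not affect $M$, and turns the equation into
\begin{equation}\label{pert}
\partial_tw=\{f+w,Kr\},\qquad \zeta=f+w,\quad w=Z+r,\quad Z\in\E_2 .
\end{equation}
We have $\{r,Kr\}=6\{r,\Delta^{-1}r\}$ and $\|\nabla\Delta^{-1}r\|_{L^4}\lesssim\|r\|$. Hence, for every smooth $\chi$,
\begin{equation}\label{test}
\langle\partial_tw,\chi\rangle=-\langle Kr,\{f+Z,\chi\}\rangle+O\big(\|r\|^2\|\nabla\chi\|_{L^4}\big).
\end{equation}
Taking $\chi\in\E_2$ gives
\begin{equation}\label{Zeq}
Z'=\PP_2\{f,Kr\}+O\big(\|r\|\,\|w\|\big),
\end{equation}
where the operator $\PP_2\{f,\cdot\}$ is bounded on $L^2$.

\subsection{Non-zonal waves and their mirrors}\label{secmirror}

Here $\alpha\ne0$ and $f$ is not zonal. The elements of $\E_2$ are parametrized by
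\begin{equation}\label{abc}
\re\big(\bar a(x_1+ix_2)^2\big)+x_3\re\big(\bar b(x_1+ix_2)\big)+\tfrac c2(3x_3^2-1),\qquad a,b\in\mathbb C,\ c\in\R .
\end{equation}
Rotations about the polar axis act by $(a,b)\mapsto(e^{2is}a,e^{is}b)$. We rotate $f$ so that $b>0$, or else $b=0$ and $a\in\R\setminus\{0\}$. The mirrors are then the planes $\{x_i=0\}$, $i\in I$, of the following table, which also defines a subspace $S\subset\E_2$ and functions $N_i$.
$$\begin{array}{l|c|l|l}
\text{coefficients of }f& I& S& N_i\\ \hline
b>0,\ a\notin\R&\emptyset&\{b\in\R\}&\\
b>0,\ a\in\R&\{2\}&\{a,b\in\R\}&N_2=x_1x_2\\
b=0,\ a\in\R\setminus\{0\}&\{1,2\}&\{a\in\R,\ b=0\}&N_1=x_1x_3,\ N_2=x_2x_3
\end{array}$$
If $I\neq\emptyset$, then $S$ consists of the elements of $\E_2$ that are even about all the mirrors, and $N_i\notin\TT=\R\,\partial_\varphi f$.

\begin{lemma}\label{slice}
(i) Every $g\in\alpha x_3+\E_2$ near $\OO$ can be rotated about the polar axis into $f+Z_0+\sum_{i\in I}d_iN_i$, where $Z_0\in S$ and
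$$\|Z_0\|+|d|\asymp\dist(g,\OO),\qquad \|Z_0\|+|d|^2\lesssim W(g,f).$$

(ii) Given $X\in S$ and real numbers $(m_i)_{i\in I}$, there is a polynomial $P$, depending linearly on these data, such that the orthogonal projection of $P'(f)$ on $S$ is $X$, and $\int P''(f)N_i^2=m_i$.
\end{lemma}

\begin{proof}
Rotate $g$ so that the nearest point of $\OO$ is $f$. A further rotation by an angle $O(\|g-f\|)$ makes its coefficient $b$ real (first two cases), or its coefficient $a$ real (third case). This gives the decomposition and the first estimate.

By Lemma \ref{moments} in the Appendix, the vector of moments $(\int g^k)_{2\le k\le9}$ is a polynomial immersion of
$$\iota=(c,|b|^2,|a|^2,\re(\bar ab^2)).$$
In the first two cases $\iota=(c,b^2,(\re a)^2+(\im a)^2,b^2\re a)$, with $\im a=d_2/2$ in the second. In the third case $\iota=(c,d_1^2+d_2^2,a^2,a(d_1^2-d_2^2))$. Thus $\iota$ is always a polynomial function of $(Z_0,(d_i^2)_{i\in I})$ with invertible differential at the origin. In these variables the moments therefore have an injective differential at the origin. Since $|\int g^k-\int f^k|\lesssim W(g,f)$, the second estimate follows.

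By duality, the differential of $\int P(g)$ in the same variables can be prescribed freely by choosing $P$ of degree at most 9. Its components are $Z_0\mapsto\langle P'(f),Z_0\rangle$ and $\frac12\int P''(f)N_i^2$, which proves (ii).
\end{proof}

Suppose that $\{x_i=0\}$ is elliptic or hyperbolic. Let $\xi_\pm\in\mathbb S^2$ be the two points above the critical point of $q$, and let $\Sigma=\{f=f(\xi_\pm)\}$. In the elliptic case $\Sigma=\{\xi_\pm\}$. In the hyperbolic case $q=f(\xi_\pm)+y_+y_-$ for two independent affine functions $y_\pm$, and $\Sigma$ consists of two circles crossing at $\xi_\pm$. In both cases $\xi_\pm$ are nondegenerate, and are the only critical points of $f$ on $\Sigma$.

\begin{lemma}\label{mirror}
In this situation $N_i(\xi_+)=-N_i(\xi_-)\ne0$. If there is a second mirror $\{x_j=0\}$, then $N_j(\xi_\pm)=0$, and this mirror is elliptic whenever $\{x_i=0\}$ is hyperbolic.
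\end{lemma}

\begin{proof}
If $I=\{2\}$, a critical point of $q$ with $x_1=0$ would satisfy $\partial_1q=bx_3=0$, and then $\partial_3q=\alpha\neq0$, a contradiction. Hence $x_1x_2\ne0$ at $\xi_\pm$.

If $I=\{1,2\}$, write $f=\alpha x_3+\sum_k\lambda_kx_k^2$, so that
$$q=\lambda_i+\alpha x_3+(\lambda_j-\lambda_i)x_j^2+(\lambda_3-\lambda_i)x_3^2 .$$
The critical point has $x_j=0$ and $x_3\ne0$. It lies in the open disc exactly when $|\alpha|<2|\lambda_3-\lambda_i|$, and is a saddle exactly when $\lambda_i$ is strictly between $\lambda_j$ and $\lambda_3$. In that case $|\lambda_3-\lambda_j|>|\lambda_3-\lambda_i|$ and $\lambda_j$ is an extreme eigenvalue, so $\{x_j=0\}$ is elliptic.
\end{proof}

\section{Stability rates for zonal waves}\label{seczonal}

This section contains the proof of Theorem \ref{thmzonal}. By the symmetries we may take $\beta=1$, so that $f=(x_3-z_0)^2+f_0$, with $z_0=-\alpha/2$ and $f_0$ a constant.

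\subsection{The upper bound for $|z_0|<1$}\label{zonalupper}

Let $g=f+Z$, with $Z\in\E_2$ and $\delta=\|Z\|=\dist(g,\OO)$ small. If $\alpha=0$ this requires a rotation of $g$, after which $Z$ is orthogonal to $\TT=\operatorname{span}(x_1x_3,x_2x_3)$. Split $Z$ into its zonal part $Z_0$ and the remainder $Z_1$. Since $\|g\|^2-\|f\|^2=2\langle f,Z_0\rangle+\delta^2$, we have $\|Z_0\|\lesssim W(g,f)+\delta^2$.

By \eqref{abc}, $Z_1$ is determined by its restriction to the circle $\{x_3=z_0\}$; for $z_0=0$ this uses that its coefficient $b$ vanishes. The restriction has zero mean. Hence there is $c_0>0$ such that $Z_1\le-2c_0\|Z_1\|$ on a disc of fixed radius centered on that circle. It follows that $f+Z_1\le f_0-c_0\|Z_1\|$ on a set of area $\gtrsim\|Z_1\|^{1/2}$. Since $f\ge f_0$,
$$\|Z_1\|^{5/4}\lesssim W(f+Z_1,f)\le W(g,f)+\|Z_0\|\lesssim W(g,f)+\delta^2 .$$
Therefore $\delta^{5/4}\lesssim W(g,f)$, and Lemma \ref{reduction} gives $M(\eps)\lesssim\eps^{4/5}$.

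\subsection{The lower bound for $|z_0|<1$}\label{zonallower}

Let $h=\eps^{2/5}$ and
$$\eta=\frac{(x_1+ix_2)^2}{x_3-z_0+ih},\qquad\text{so that}\qquad \{f,\eta\}=-4i(x_3-z_0)\eta=-4i(x_1+ix_2)^2-4h\eta .$$
We have $\|\eta\|=\sqrt2\,\|\re\eta\|\asymp h^{-1/2}$ and $\|\nabla\eta\|_{L^p}\lesssim h^{1/p-2}$. Moreover $\eta=(1-x_3^2)e^{2i\varphi}\partial_{x_3}\log(x_3-z_0+ih)$, and the logarithm is bounded in $L^2$ uniformly in $h$. An integration by parts thus gives
\begin{equation}\label{weak}
|\langle k,\eta\rangle|\lesssim\|k\|_{H^1}.
\end{equation}
In particular $\|\eta-\PP_\HH\eta\|\lesssim1$.

Solve \eqref{pert} with $w(0)=\eps\,\PP_\HH\re\eta/\|\PP_\HH\re\eta\|$. We claim that $\|w(t)\|\le M:=M(\eps)$ for all $t\ge0$. If $\alpha\ne0$ this holds because $\OO=\{f\}$. If $\alpha=0$, the solution is invariant under $\varphi\mapsto\varphi+\pi$, so $w\perp\TT$. Hence $\dist(f+w,\OO)=\|w\|$ as long as $\|w\|$ is below a fixed constant, and the claim follows by continuity since $M(\eps)\to0$.

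Let $J=\langle w,\eta\rangle$. By \eqref{weak},
$$\langle Kr,\eta\rangle=J-\langle Z,\eta\rangle+6\langle\Delta^{-1}r,\eta\rangle=J+O(M).$$
Since $Kr$ is orthogonal to $(x_1+ix_2)^2$, it follows from \eqref{high} and \eqref{test} that
$$|J'-4hJ|\lesssim hM+\eps Mh^{-3/2}+\eps^2h^{-7/4}\lesssim h\,(M+\eps^{9/10}).$$
Integrating $(e^{-4ht}J)'$ over $[0,1/h]$, we find
$$|J(0)|\le e^{-4}|J(1/h)|+C(M+\eps^{9/10}).$$
On the other hand, $|J(1/h)|\le\sqrt2\,\eps\|\eta\|+CM$, while $|J(0)|\ge\eps\|\PP_\HH\re\eta\|\ge\frac12\eps\|\eta\|$ for small $h$. As $\sqrt2e^{-4}<\frac12$, we obtain
$$\eps^{4/5}\asymp\eps\|\eta\|\lesssim M+\eps^{9/10}.$$
This completes the proof of (i).

\subsection{The case $|z_0|\ge1$}

Now $u=|x_3-z_0|$ is an affine function of $x_3$. For any solution $\zeta=f+w$, the quantity
$$B=\int\Big(\tfrac23|u^2+w|^{3/2}-\tfrac23u^3-uw\Big)$$
is therefore conserved. Its integrand is comparable to $w^2/(u+|w|^{1/2})$, as one sees by scaling to $u=1$ and using strict convexity. Let $\|w(0)\|\le\eps$. If $|z_0|>1$, then $B\lesssim\eps^2$. If $|z_0|=1$, the set $\{u<h\}$ has area $O(h)$, so that
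$$B\lesssim\eps^2h^{-1}+\eps^{3/2}h^{1/4}\lesssim\eps^{8/5}\qquad\text{for }h=\eps^{2/5}.$$
Since $\|w(t)\|$ is bounded, the Cauchy-Schwarz inequality gives $\|\PP_2w(t)\|\lesssim\|w(t)\|_{L^1}\lesssim B^{1/2}$. Together with $\|w-\PP_2w\|\le2\eps$, this proves (ii).\qed

\section{Stability rates for non-zonal waves}\label{secnonzonal}

This section contains the proof of Theorem \ref{thmnonzonal}.

\subsection{Upper bounds}

If $\alpha=0$, then $f=x\cdot Ax$ for a traceless symmetric matrix $A$ with simple eigenvalues. By \eqref{gen}, the second and third moments of such a function are nonzero multiples of $\operatorname{tr}A^2$ and $\det A$. Simple roots depend smoothly on the coefficients of a polynomial, so $\dist(g,\OO)\lesssim W(g,f)$ for $g\in\E_2$ near $\OO$. Combined with Lemmas \ref{reduction} and \ref{slice}, this proves (i) and the general bound $\eps^{1/2}$. The improvements in (iii) and (iv) rest on the following estimate.

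\begin{lemma}\label{split}
Let $\xi_\pm$ be nondegenerate critical points of $f$, exchanged by an isometry preserving $f$, and the only critical points on their level set. Fix $\kappa>0$, and let $N$ range over a bounded subset of $\E_2$, with $N(\xi_+)=-N(\xi_-)=\pm\kappa$. Then, for small $\delta>0$,
$$W(f+\delta N,f)\gtrsim\begin{cases}\delta^{3/2}&\text{if $\xi_\pm$ are extrema},\\ \delta^{3/2}|\log\delta|^{-1/2}&\text{if $\xi_\pm$ are saddles}.\end{cases}$$
\end{lemma}

\begin{proof}
Let $s_0=f(\xi_\pm)$ and $\Gamma(s)=\int e^{i\tau s}\phi(\tau)\,d\tau$, where $\phi\in C_c^\infty(1,2)$ is nonnegative and nonzero. We use the Casimir $\mathcal C(g)=\int\Gamma((g-s_0)/\delta)$.

Let $\vartheta$ be a smooth cutoff, equal to 1 near $\{f=s_0\}$, whose support contains no critical point of $f$ other than $\xi_\pm$. On this support $f+\delta N$ has two critical points, with critical values $s_0\pm\kappa\delta+O(\delta^2)$. We apply the stationary phase formula with parameters \cite[Theorem 7.7.6]{Hormander}: at frequency $\nu$, a nondegenerate critical point of a phase $g$, with Hessian $Q$ and amplitude 1, contributes
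$$2\pi\nu^{-1}|\det Q|^{-1/2}e^{i\pi\operatorname{sgn}Q/4}e^{i\nu g}+O(\nu^{-2}),$$
locally uniformly in the parameters. For $\nu=\tau/\delta$ this gives
$$\int\vartheta\,e^{i\tau(f+\delta N-s_0)/\delta}=c_1\,\frac\delta\tau\cos(\kappa\tau)+O(\delta^2),$$
where $c_1\neq0$ depends only on $f$ and $\xi_\pm$. The same formula holds for $N=0$, with $\kappa=0$. Since $\Gamma$ is a Schwartz function, the support of $1-\vartheta$ contributes $O(\delta^2)$ to $\mathcal C$. Hence
$$|\mathcal C(f+\delta N)-\mathcal C(f)|=|c_1|\,\delta\int\frac{1-\cos\kappa\tau}\tau\,\phi(\tau)\,d\tau+O(\delta^2)\gtrsim\delta .$$

On the other hand, $|\Gamma(s)-\Gamma(s')|\lesssim|s-s'|/(1+|s|)$. This follows from the decay of $\Gamma'$ if $2|s-s'|\le1+|s|$, and from the boundedness of $\Gamma$ otherwise. Evaluating $\mathcal C$ on decreasing rearrangements, we get
$$\delta\lesssim\delta^{-1}\,W(f+\delta N,f)\,\big\|(1+|f-s_0|/\delta)^{-1}\big\| .$$
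By the Morse lemma, $\{|f-s_0|<s\}$ has area $O(s)$ for extrema and $O(s|\log s|)$ for saddles. The last norm is accordingly $O(\delta^{1/2})$ or $O(\delta^{1/2}|\log\delta|^{1/2})$.
\end{proof}

In cases (iii) and (iv), every mirror is elliptic or hyperbolic, by Lemma \ref{mirror}. Decompose $g$ as in Lemma \ref{slice}, and write $\sum d_jN_j=\delta N$ with $\delta=\max_j|d_j|=|d_i|$. Then
$$W(f+\delta N,f)\le W(g,f)+\|Z_0\|\lesssim W:=W(g,f).$$
If $\delta>0$, Lemma \ref{mirror} allows us to apply Lemma \ref{split} to the points $\xi_\pm$ of the mirror $\{x_i=0\}$. Thus $\dist(g,\OO)\lesssim W^{2/3}|\log W|^{1/3}$ in case (iii), and $\dist(g,\OO)\lesssim W^{2/3}$ in case (iv). Lemma \ref{reduction} yields the upper bounds.

\subsection{Drift away from the orbit}

If $\chi\in\HH$ and $X=\{f,\chi\}\in\E_2$, then $K^{-1}\chi+tX$ solves the linearization of \eqref{pert}. The next result shows that this drift persists in the nonlinear equation.

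\begin{proposition}\label{drift}
(i) If there is a smooth $\chi\in\HH$ with $X=\{f,\chi\}\in\E_2\setminus\TT$, then $M(\eps)\gtrsim\eps^{1/2}$.

(ii) Let $\Sigma$ be a level set of $f$ consisting of two nondegenerate saddles $\xi_\pm$ and four streamlines joining them, and put $\rho=h+\dist(\cdot,\Sigma)$. Suppose that for each small $h>0$ there are a smooth $\chi\in\HH$ and $X\in\E_2$ such that, with $e=\{f,\chi\}-X$ and uniformly in $h$,
\begin{equation}\label{hyp}
\|\chi\|+\|X\|\lesssim1,\qquad \dist(X,\TT)\gtrsim1,\qquad |\nabla\chi|+\rho|\nabla^2\chi|+h^{-1}|e|+|\nabla e|\lesssim\rho^{-1}.
\end{equation}
Then $M(\eps)\gtrsim\eps^{2/3}|\log\eps|^{1/3}$.
\end{proposition}

\begin{proof}
Let $h=\eps^{1/2}$ in case (i) and $h=\eps^{2/3}|\log\eps|^{1/3}$ in case (ii). Solve \eqref{pert} with $w(0)=\eps K^{-1}\chi$ up to the time $t_1=\lambda h/\eps$. Here $\lambda$ is a small constant, $\eps$ is small depending on $\lambda$, and implicit constants are independent of both. We have $\|r\|\lesssim\eps$ and $\|w\|\lesssim1$, so \eqref{Zeq} gives $\|Z'\|\lesssim\eps$, and hence $\|Z\|\le h$ on $[0,t_1]$.

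It suffices to prove that
\begin{equation}\label{claim}
|\langle r(t)-r(0),\chi\rangle|\lesssim\lambda\eps\qquad\text{on }[0,t_1].
\end{equation}
Indeed, \eqref{strong} then gives $\|Kr-\eps\chi\|\lesssim\lambda^{1/2}\eps$. In case (ii) we also have $\|e\|\lesssim h^{1/2}$. So \eqref{Zeq} yields $Z'=\eps X+O(\lambda^{1/2}\eps)$, and for small $\lambda$
$$\dist(\zeta(t_1),\OO)\ge\dist(Z(t_1),\TT)-C\|Z(t_1)\|^2\gtrsim\lambda h .$$
Since $\|w(0)\|\lesssim\eps$, this is the desired bound.

In case (i), \eqref{test} and $\langle Kr,X\rangle=0$ give $|\frac d{dt}\langle r,\chi\rangle|\lesssim\eps h$, and \eqref{claim} follows. In case (ii) we first correct $\chi$ by averaging.

\smallskip
\emph{Step 1: an averaging estimate.} For $Z\in\E_2$ with $\|Z\|\le h$, let $\Phi^Z_s$ be the area-preserving flow of the vector field $\{f+Z,\cdot\}$. Let $T=c_0|\log h|$. By Gronwall's lemma we can fix $c_0>0$ so small that the first derivatives of $\Phi_s^Z(x)$ in $x$ and $Z$ are $O(h^{-1/10})$ for $|s|\le T$. We show that
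\begin{equation}\label{average}
\Big\|\frac1T\int_0^T\frac h\rho\circ\Phi^Z_s\,ds\Big\|\lesssim\Big(\frac hT\Big)^{1/2}.
\end{equation}
Let $m$ be the restriction of $h/\rho$ to the strip $\{\dist(\cdot,\Sigma)\le h^{1/2}\}$. The remainder has norm $O(h^{3/4})$ and can be ignored.

Let $R=\dist(\cdot,\{\xi_\pm\})$. The four streamlines in $\Sigma$ converge exponentially to the saddles, so $\int_\R R(\Phi^0_sx)^{1/2}ds\lesssim1$ uniformly for $x\in\Sigma$. If a trajectory $(\Phi^Z_sx)_{0\le s\le T}$ meets the strip, it stays within $O(h^{2/5})$ of a trajectory of $\Phi^0$ in $\Sigma$. For such $x$,
$$\int_0^TR(\Phi^Z_sx)^{1/2}ds\lesssim1+Th^{1/5}\lesssim1 .$$
For all other $x$, the function $m$ vanishes along the trajectory. By the Cauchy-Schwarz inequality,
$$\Big(\int_0^Tm\circ\Phi^Z_s\,ds\Big)^2\lesssim\int_0^T(m^2R^{-1/2})\circ\Phi^Z_s\,ds .$$
The integral of the right side in $x$ equals $T\int m^2R^{-1/2}$. This is $O(Th)$, because $m^2$ has integral $O(h)$ across each branch of $\Sigma$, while $R^{-1/2}$ is bounded by an integrable function of the coordinate along that branch. This proves \eqref{average}.

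\smallskip
\emph{Step 2: the corrector.} Define
$$e_Z=\{f+Z,\chi\}-X,\qquad k_Z=\int_0^T\Big(1-\frac sT\Big)\,e_Z\circ\Phi_s^Z\,ds .$$
An integration by parts in $s$ shows that
\begin{equation}\label{corrected}
\{f+Z,\chi+k_Z\}=X+\frac1T\int_0^Te_Z\circ\Phi^Z_s\,ds .
\end{equation}
By \eqref{hyp}, $h^{-1}|e_Z|+|\nabla e_Z|+|\partial_Ze_Z|\lesssim\rho^{-1}$. The norms of $\rho^{-1}$ in $L^1$, $L^2$ and $L^4$ are $O(T)$, $O(h^{-1/2})$ and $O(h^{-3/4})$ respectively. Consequently
$$\|k_Z\|_{L^1}\lesssim T^2h,\qquad\|k_Z\|\lesssim Th^{1/2},\qquad\|\nabla(\chi+k_Z)\|_{L^4}+\|\partial_Zk_Z\|\lesssim Th^{-17/20}\lesssim h^{-9/10}.$$
Now take $Z=Z(t)$. From \eqref{test}, \eqref{average} and \eqref{corrected},
\begin{align*}
\Big|\frac d{dt}\langle r,\chi+k_Z\rangle\Big|&=\big|\langle\partial_tw,\chi+k_Z\rangle-\langle Z',k_Z\rangle+\langle r,(\partial_Zk_Z)Z'\rangle\big|\\
&\lesssim\eps(h/T)^{1/2}+\eps T^2h+\eps^2h^{-9/10}\lesssim\eps(h/T)^{1/2},
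\end{align*}
where we used $\eps\asymp h^{3/2}T^{-1/2}$. The integral of this bound over $[0,t_1]$ is $\lambda h^{3/2}T^{-1/2}\asymp\lambda\eps$. Since $|\langle r,k_Z\rangle|\lesssim\eps Th^{1/2}=o(\eps)$, we obtain \eqref{claim}.
\end{proof}

\subsection{Construction of the test functions}

We place ourselves in case (ii) or (iii) of Theorem \ref{thmnonzonal}, with the normalization of Section \ref{secmirror}. After a rotation by $\pi/2$ if necessary, $\{x_2=0\}$ is the regular, respectively hyperbolic, mirror.

\smallskip
\emph{Step 1: the transport equation.} Write $N_2=x_2\ell$, where $\ell$ is $x_1$ or $x_3$. For functions $\chi$ of $(x_1,x_3)$ we have
$$\{f,\chi\}=x_2V\chi,\qquad V=\partial_3q\,\partial_1-\partial_1q\,\partial_3 .$$

Suppose that the mirror is regular. The affine map $\nabla q$ sends a closed disc slightly larger than the unit disc onto a compact convex set not containing 0. So there are linear coordinates $(y,y')$ with $\partial_{y'}q>0$ on that disc. Then $(y,q)$ is a global coordinate system there, in which $V=(Vy)\partial_y$ and $Vy\ne0$. Extend $\ell/Vy$ from the image of the closed unit disc to a smooth compactly supported function of $(y,q)\in\R^2$, and integrate in $y$. This produces a smooth $\chi^0$ with $\{f,\chi^0\}=N_2$, and we set $e^0=0$.

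Suppose that the mirror is hyperbolic. Then $Vy_\pm=\pm\nu y_\pm$ for some $\nu\ne0$. Write $\ell=\ell_0+\ell_+y_++\ell_-y_-$ and set
$$\chi^0=\frac{\ell_0}{2\nu}\log(y_+^2+h^2)+\frac{\ell_+y_+-\ell_-y_-}\nu .$$
Then
$$\{f,\chi^0\}=N_2+e^0,\qquad e^0=-\frac{\ell_0\,x_2\,h^2}{y_+^2+h^2}.$$
As $|y_+|+h\gtrsim\rho$, the bounds \eqref{hyp} hold for $(\chi^0,N_2,e^0)$. Moreover $\|e^0\|_{L^1}\lesssim h$.

In both cases $\chi^0$ is even in $x_2$. It remains to remove its components of degree at most 2.

\smallskip
\emph{Step 2: the components other than $x_1$.} If $I=\{2\}$, Lemma \ref{slice}(ii) provides a polynomial $P$ such that $\chi^0-P'(f)\perp S$. Adjusting the constant term of $P'$ and choosing $\kappa\in\R$, we make
$$\chi^1=\chi^0-P'(f)-\kappa x_3$$
orthogonal to 1 and $x_3$ as well. The coefficients of $P'$, and $\kappa$, are bounded uniformly in $h$. We have $\{f,\chi^1\}=X+e^0$ with $X=N_2-\kappa\,\partial_\varphi f$, so $\dist(X,\TT)=\dist(N_2,\TT)>0$.

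If $I=\{1,2\}$, let $X=N_2$. Reflections reverse the sign of the bracket, so we may replace $\chi^0$ by its odd part in $x_1$ and $e^0$ by its even part. The bounds persist, because $\Sigma$ is symmetric. The components of $\chi^0$ of degree at most 2 now lie in the span of $x_1$ and $N_1$. Let
$$\gamma=\langle\chi^0,N_1\rangle .$$
By Lemma \ref{mirror}, either $\{x_1=0\}$ is elliptic or both mirrors are regular.
\begin{itemize}
\item If $\{x_1=0\}$ is elliptic, let $G\ge0$ be a narrow smooth bump centered at the corresponding extreme value of $f$. The function $\operatorname{sgn}(x_1)G(f)$ is smooth and has zero bracket with $f$. By Lemma \ref{mirror} it is not orthogonal to $N_1$. Subtracting a bounded multiple of it from $\chi^0$, we obtain $\chi^1\perp N_1$.
\item If both mirrors are regular and $\gamma=0$, let $\chi^1=\chi^0$.
\item If both mirrors are regular and $\gamma\ne0$, we use the different argument of Section \ref{resonance}.
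\end{itemize}

\emph{Step 3: the component $x_1$.} Outside this last case, parity shows that $\chi^1\in\R x_1+\HH$. Since $\{f,x_2\}+\alpha x_1\in\E_2$,
$$\alpha\langle\chi^1,x_1\rangle=-\langle\chi^1,\{f,x_2\}\rangle=\langle X+e^0,x_2\rangle=\langle e^0,x_2\rangle .$$
This is zero in the regular case and $O(h)$ in the hyperbolic case. Therefore $\chi=\PP_\HH\chi^1$ satisfies the hypothesis of Proposition \ref{drift}(i), respectively (ii), and the lower bound follows.

\subsection{Two regular mirrors}\label{resonance}

In the remaining case the perturbation grows exponentially, at a rate of order $\eps$. The construction above, applied to each mirror, gives smooth functions $\chi_1,\chi_2$ with $\{f,\chi_i\}=N_i$, where $\chi_i$ is even in $x_i$ and odd in $x_{3-i}$. By assumption and by antisymmetry,
$$\langle\chi_2,N_1\rangle=-\langle\chi_1,N_2\rangle=\gamma\ne0 .$$
By Lemma \ref{slice}(ii) and parity, there are a polynomial $P$ and $\kappa\in\R$ such that
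$$u=P'(f)+\kappa x_3\in\HH,\qquad m_1:=\int P''(f)N_1^2=\gamma,\qquad m_2:=\int P''(f)N_2^2=-\gamma .$$
We modify $P$ away from the range of $f$ so that $P''$ is bounded, and take
$$w(0)=\eps K^{-1}u+\Lambda\eps(N_1-N_2).$$
Here $\Lambda$ is large, $\lambda\le1/\Lambda$ will denote a small constant, and $\eps$ is small depending on both. Implicit constants depend on none of the three.

Suppose that $\dist(\zeta(t),\OO)\le\lambda\eps^{1/2}$ for all $t\ge0$. The coefficient $a$ of $\PP_2\zeta(t)$ does not vanish, so a rotation by an angle depending smoothly on $t$ keeps it real. By Lemmas \ref{reduction} and \ref{slice}, the rotated solution is $f+w$, where
$$w=Z+r,\quad Z=Z_0+d_1N_1+d_2N_2,\quad \|w\|\lesssim\lambda\eps^{1/2},\quad\|Z_0\|\lesssim\Lambda\eps,\quad\|r\|\lesssim\eps .$$
It solves $\partial_tw=\{f+w,\Psi\}$, with $\Psi=Kr+\mu(t)x_3$ for some function $\mu$. As in \eqref{test}, for each fixed smooth $\chi$,
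\begin{equation}\label{test2}
\langle\partial_tw,\chi\rangle=-\langle\Psi,\{f+Z,\chi\}\rangle+O(\eps^2+\eps|\mu|).
\end{equation}

The Casimir $\int P(f+w)=\int P(f)+\langle u,r\rangle+O(\|w\|^2)$ is conserved, so $\langle u,r(t)-r(0)\rangle=O(\lambda^2\eps)$. The rotation does not affect \eqref{high}, so \eqref{strong} applies and gives $\|Kr-\eps u\|\lesssim\lambda\eps$. Thus
$$\Psi=\eps P'(f)+\tilde\mu x_3+O(\lambda\eps)\quad\text{in }L^2,\qquad\tilde\mu=\mu+\kappa\eps .$$
Take $\chi=x_1x_2$ in \eqref{test2}. The left side vanishes, and so does $\langle P'(f),\{f,\chi\}\rangle$, whereas $\langle x_3,\{f,\chi\}\rangle=-\langle\partial_\varphi f,\chi\rangle\ne0$. Hence $|\tilde\mu|\lesssim\lambda\eps+(\|Z\|+\eps)(\eps+|\tilde\mu|)$, which implies $\Psi=\eps P'(f)+O(\lambda\eps)$.

Next let $J_i=\langle w,\chi_i\rangle$. By parity,
$$J_1=-\gamma d_2+O(\eps),\qquad J_2=\gamma d_1+O(\eps),\qquad\|Z\|\lesssim|J|+\Lambda\eps .$$
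We also have $\langle\Psi,N_i\rangle=0$ and $-\langle P'(f),\{Z,\chi_i\}\rangle=\int P''(f)N_iZ=m_id_i$. So \eqref{test2} gives
$$J_1'=\eps J_2+O(\lambda\eps|J|+\eps^2),\qquad J_2'=\eps J_1+O(\lambda\eps|J|+\eps^2).$$
For small $\lambda$, there is therefore a constant $C_1$, independent of $\Lambda$, such that
$$(J_1J_2)'\ge\tfrac\eps2|J|^2\ge\eps J_1J_2\qquad\text{whenever }J_1J_2\ge C_1\eps^2 .$$
Since $J_i(0)=\gamma\Lambda\eps+O(\eps)$, this condition holds at $t=0$ if $\Lambda$ is large. Then $J_1J_2$ grows without bound, which is impossible. Hence $M(C\Lambda\eps)\ge\lambda\eps^{1/2}$, and the proof of Theorem \ref{thmnonzonal} is complete.\qed

\section{Stability rates on the torus}\label{sectorus}

We prove Theorem \ref{thmtorus}. Now $\{g,k\}=g_xk_y-g_yk_x$ and $\zeta=\Delta\psi$. Replace $\E_2$ by the span of $\cos x,\sin x,\cos y,\sin y$, let $\HH$ be its orthogonal complement among functions of zero mean, and let $K=1+\Delta^{-1}$. Again $\frac12\le K\le1$ on $\HH$, and \eqref{high} and \eqref{pert} hold. Therefore \eqref{strong}, \eqref{test}, \eqref{Zeq}, Lemma \ref{reduction} (with $\alpha=0$), Lemma \ref{split} and Proposition \ref{drift} hold with the same proofs.

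After a translation, an element of the first eigenspace near $\OO$ has the form $g=(1+\delta')f+\delta N$, where $N=\cos x$ for the shear flow and $N=\cos x-\cos y$ for the cellular flow. Comparing $L^2$ norms gives $|\delta'|\lesssim W(g,f)+\delta^2$, and thus $W(f+\delta N,f)\lesssim W(g,f)+\delta^2$.

\subsection{The shear flow}

We have $\cos y+\delta\cos x\le-1-|\delta|/4$ on a set of area $\gtrsim|\delta|^{1/2}$, and the upper bound follows as in Section \ref{zonalupper}. For the lower bound take
$$\eta=\frac{e^{ix}}{h+i\sin y},\qquad\{f,\eta\}=e^{ix}-h\eta .$$
The norms of $\eta$ are as in Section \ref{zonallower}. The bound \eqref{weak} holds because $(h+i\sin y)^{-1}=(i\cos y)^{-1}\partial_y\log(h+i\sin y)$ near the zeros of $\sin y$. Both $f$ and $\re\eta$ are invariant under $(x,y)\mapsto(-x,-y)$, so $w(t)$ remains orthogonal to $\TT=\R\sin y$. The argument of Section \ref{zonallower}, on the time interval $[0,4/h]$, gives $M(\eps)\gtrsim\eps^{4/5}$.

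\subsection{The cellular flow}

The level set $\Sigma=\{f=0\}$ consists of the saddles $(0,\pi)$ and $(\pi,0)$ and four streamlines joining them. The saddles are exchanged by $(x,y)\mapsto(y,x)$, and $N=\pm2$ there, so Lemma \ref{split} gives the upper bound.

Let $\chi$ be $\log(1+\cos(x+y)+h^2)$ minus its mean. It depends only on $x+y$, so $\chi\in\HH$, and a direct computation gives
$$\{f,\chi\}=-N+\frac{h^2N}{1+\cos(x+y)+h^2}.$$
Since $1+\cos(x+y)+h^2\gtrsim\rho^2$ and $N\perp\TT$, the bounds \eqref{hyp} hold with $X=-N$. Proposition \ref{drift}(ii) gives the lower bound.\qed

\section*{Appendix: Moments of Rossby-Haurwitz waves}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

Moments of these waves were used in \cite{CG,CWZ,DM}. We need their nondegeneracy at every point, which a generating function allows one to check by hand.

Let $g=\alpha x_3+x\cdot Ax$, with $A$ symmetric and traceless. Set
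$$p_2=\tfrac12\operatorname{tr}A^2,\qquad p_3=\det A,\qquad s_j=\tfrac{\alpha^2}4(A^{j-2})_{33},$$
and
$$D=\det(1-uA)=1-p_2u^2-p_3u^3,\qquad E=\sum_{j\ge2}s_ju^j .$$
The Cayley-Hamilton theorem gives $s_{j+3}=p_2s_{j+1}+p_3s_j$ for $j\ge2$, that is,
\begin{equation}\label{DE}
DE=s_2u^2+s_3u^3+(s_4-p_2s_2)u^4 .
\end{equation}

Let $\xi$ be a standard Gaussian vector in $\R^3$. For small $u$, the expectation of $(\alpha\xi_3)^{2j}e^{u\xi\cdot A\xi/2}$ is $(2j-1)!!\,D^{-1/2}(4E/u^2)^j$. The expectation of a homogeneous polynomial of degree $2n$ is $(2n+1)!!$ times its mean over $\mathbb S^2$. Expand $g^k$ by the binomial formula, and write $[u^k]$ for the coefficient of $u^k$. This gives
$$\frac1{4\pi}\int g^k=2^kk!\sum_{j\ge0}\frac{[u^k]D^{-1/2}E^j}{2^jj!\,(2k-2j+1)!!},$$
where only $2j\le k$ contributes. Equivalently,
\begin{equation}\label{gen}
\frac1{4\pi}\int g^k=\frac{2^kk!}{(2k+1)!!}\,\mu_k,\qquad\mu_k=[u^k]\,D^{-1/2}(1+E)^{k+1/2}.
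\end{equation}

\begin{lemma}\label{moments}
Fix $\alpha\ne0$, and write $x\cdot Ax$ in the form \eqref{abc}. Then $(\mu_2,\dots,\mu_9)$ is a polynomial function of $\iota=(c,|b|^2,|a|^2,\re(\bar ab^2))$, whose differential is injective at every point of $\R^4$.
\end{lemma}

\begin{proof}
By scaling we may assume $|\alpha|=2$, so that $s_2=1$. Then
$$s_3=c,\quad s_4=c^2+\tfrac14|b|^2,\quad p_2=\tfrac34c^2+\tfrac14|b|^2+|a|^2,\quad p_3=\tfrac14c^3+\tfrac18c|b|^2-c|a|^2+\tfrac14\re(\bar ab^2).$$
This is a triangular change of variables, so we may use $(p_2,p_3,s_3,s_4)$ in place of $\iota$. By \eqref{DE} and \eqref{gen}, each $\mu_k$ is a polynomial in these variables.

Suppose that a nonzero tangent vector, denoted by a dot, annihilates $\mu_2,\dots,\mu_9$. We have $2\mu_2=p_2+5$ and $2\mu_3=p_3+7s_3$, while $2\mu_4-9s_4$ depends only on $p_2$. Hence $\dot p_2=\dot s_4=0$, and we may normalize $\dot s_3=1$, $\dot p_3=-7$. Then $\dot D=7u^3$, and \eqref{DE} gives $\dot E=u^3(1-7E)/D$. Therefore
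$$\dot\mu_k=[u^{k-3}]\,D^{-3/2}Q_k,\qquad Q_k=(1+E)^{k-1/2}\big(k-3-7(k+1)E\big).$$
Up to powers of $E$ which do not contribute,
\begin{gather*}
Q_5=2-33E,\qquad Q_6=3-\tfrac{65}2E,\qquad Q_7=4-30E-\tfrac{585}2E^2,\\
Q_8=5-\tfrac{51}2E-\tfrac{2805}8E^2,\qquad Q_9=6-19E-\tfrac{1615}4E^2-\tfrac{14535}8E^3 .
\end{gather*}
First, $\dot\mu_5=3(p_2-11)$ forces $p_2=11$. With this value, and $s_5=11s_3+p_3$,
$$\dot\mu_6=\tfrac12(9p_3-65s_3),\qquad\dot\mu_7=30(4-s_4),\qquad\dot\mu_8=\tfrac{15}2(19p_3-187s_3).$$
These force $p_3=s_3=0$ and $s_4=4$. But then
$$E=u^2+4u^4+44u^6+\cdots,\qquad D^{-3/2}=1+\tfrac{33}2u^2+\tfrac{1815}8u^4+\tfrac{46585}{16}u^6+\cdots,$$
and
$$\dot\mu_9=6\cdot\tfrac{46585}{16}-19\cdot\tfrac{2695}8-\tfrac{1615}4\cdot\tfrac{49}2-\tfrac{14535}8=-640\neq0,$$
a contradiction.
\end{proof}

\end{document}
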